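\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\A}{\mathcal L}
\newcommand{\AI}{\mathcal L^{-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{Boundary Regularity for Sign-Changing Solutions of Nonlocal Filtration Equations in Arbitrary Open Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
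\maketitle

\begin{abstract}
We study bounded solutions of $\partial_tu+\A F(u)=0$ in a bounded open set $\Omega\subset\RR^N$, with homogeneous Dirichlet conditions. The operator $\A$ is nonlocal of order $2s\in(0,2)$. The nonlinearity is odd and satisfies only $0<m_0\le uF'(u)/F(u)\le m_1$, so it may be degenerate, singular, or oscillate between the two regimes. Let $\tau=\AI1$ be the torsion function. We prove that
\[
F(u)/\tau\in C^\alpha\big([t_1,\infty)\times\overline\Omega\big)\qquad\text{for every }t_1>0,
\]
with no sign condition on $u$. For the Restricted Fractional Laplacian this holds in every bounded open set, and $\alpha$ depends only on $N,s,m_0,m_1$. Measurable kernels are allowed under an interior corkscrew condition. We then show that nonnegative solutions are $C^{1,\gamma}$ in time up to the boundary when $F'$ has a scale invariant H\"older bound, and we find their optimal modulus of continuity in smooth domains when $F$ is convex. For these operators, this answers the questions of Bonforte and Fuertes Mor\'an on boundary and time regularity for non-homogeneous $F$.
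\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the regularity up to the boundary of solutions to the filtration equation
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with homogeneous Dirichlet conditions. The model case is $\A=(-\Delta)^s$ with $0<s<1$, and $F(u)=|u|^{m-1}u$. At positive times $|F(u)|$ is bounded by a multiple of the torsion function $\tau=\AI1$, which in the model case and in a smooth domain is comparable to $\dist(\cdot,\partial\Omega)^s$. The basic question of boundary regularity is whether the quotient $F(u)/\tau$ is continuous on $\overline\Omega$. Its boundary trace is the nonlocal counterpart of the flux through $\partial\Omega$.

\smallskip\noindent\textit{What was known. }For $F(u)=u^m$ with $m>1$, nonnegative solutions and smooth domains, Bonforte, Figalli and Ros-Oton \cite{BFR} proved the Global Harnack Principle $u^m\asymp\dist(\cdot,\partial\Omega)^s$, and deduced the optimal H\"older regularity of $u$. See \cite{BFV} for more general operators. In the same setting, Huo, Jin and Xiong \cite{HJX} recently proved that $u^m/\dist(\cdot,\partial\Omega)^s$ is H\"older continuous up to the boundary. This is the result closest to ours. It is obtained by blow-up and a Liouville theorem, and the exponent depends on the domain, on the initial datum and on the distance to the initial time. The local case is due to Jin, Ros-Oton and Xiong \cite{JRX}, and linear nonlocal equations in smooth domains are treated in \cite{FR}.

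Bonforte and Fuertes Mor\'an \cite{BF}, building on \cite{BV}, extended the Global Harnack Principle to non-homogeneous convex $F$ and obtained interior regularity. They left open both the boundary regularity and the regularity in time. For sign-changing solutions, interior continuity and H\"older estimates can be found in \cite{AC,KLP,PQR1,PQR2}.

\smallskip\noindent\textit{Boundary regularity without a Harnack principle. }The nonlinear boundary results above start from a two-sided bound for $F(u)/\tau$. This bound makes \eqref{eq} a linear equation for $F(u)$, with a known weight. If $u$ changes sign there is no such bound: the equation degenerates on an unknown set, which may reach the boundary.

We show that positivity, homogeneity and convexity are all unnecessary, and that for the fractional Laplacian no regularity of $\partial\Omega$ is needed either. The quotient is H\"older continuous, with an exponent independent of the solution and of the set (Theorem \ref{main}). As far as we know, for sign-changing solutions this is new even for the fractional porous medium equation in a ball. The estimates are constructive.

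\smallskip\noindent\textit{Ideas of the proof. }We trap in nested intervals both the quotient inside a ball and the \emph{signed} force that the rest of the solution exerts on the ball. This replaces the usual estimates on tails. A force of definite size moves the quotient in a smaller ball within a short time (Lemma \ref{relax}), so the task is to find such a force at each scale.

If the ball carries enough of the mass of $\tau$, a weighted average of $u$ cannot change quickly, and this supplies the force (Lemma \ref{inertia}). In a general open set there may be very few such scales. However, $\tau$ decays across all the other scales. Together these facts give a modulus of continuity in time for $F(u)$ at every scale (Proposition \ref{timemod}). The force is then almost constant on a small cylinder, and the iteration closes.

Several ingredients come from earlier work. The comparison with a local torsion function times a tail integral, and the distinction between two kinds of scales, originate in the elliptic boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}; see also \cite{CaoChen,JK}. Lemma \ref{torsion} is an analytic form of their estimate. Long range interactions are used as a source term in \cite{CCV,Si}. Our cylinders are a version of DiBenedetto's intrinsic geometry \cite{DiB}, and we iterate finite differences in the spirit of \cite{CC}.

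\smallskip\noindent\textbf{Plan of the paper. }Section \ref{sec2} contains the assumptions and the main results. Section \ref{sec3} deals with the torsion function. In Sections \ref{sec4} and \ref{sec5} we prove the oscillation estimate for strong solutions of a slightly more general equation. The main results are deduced in Section \ref{sec6}, and Section \ref{sec7} lists examples.

\begin{nota}
We set $n=N+2s$, $R_\Omega=\diam\Omega$, $d(x)=\dist(x,\partial\Omega)$ and $\Omega_r(z)=\Omega\cap B_r(z)$. Centres always belong to $\Omega$, and are omitted when clear. We write $a\asymp b$ if $ca\le b\le Ca$, and $|J|$ for the length of an interval $J$. H\"older norms refer to the Euclidean distance.
\end{nota}

\section{Statement of the Problem}\label{sec2}

Let $N\ge1$, $s\in(0,1)$, and let $\Omega\subset\RR^N$ be open and bounded. We fix $\Lambda\ge1$ and $\nu\in(0,1]$.

\subsection{The operator and its kernel}

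Let $K$ be symmetric and measurable on $\Omega\times\Omega$, and let $0\le V\in L^\infty_{\rm loc}(\Omega)$. Define
\[
\E(f,g)=\frac12\iint_{\Omega\times\Omega}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)K(x,y)\dd x\dd y+\int_\Omega Vfg\dd x .
\]
For $D\subset\Omega$ open, $H(D)$ is the closure of $C_c^\infty(D)$ in the norm $(\E(f,f)+\|f\|_2^2)^{1/2}$. Its elements are extended by zero outside $D$. We denote by $\A_D$ the self-adjoint operator of $(\E,H(D))$, and set $\A=\A_\Omega$. We always assume
\begin{gather}
\Lambda^{-1}|x-y|^{-n}\le K(x,y)\le\Lambda|x-y|^{-n},\tag{L1}\label{L1}\\
\|f\|_2^{2+4s/N}\le\Lambda\,\E(f,f)\,\|f\|_1^{4s/N}\qquad\text{for all }f\in H(\Omega).\tag{L2}\label{L2}
\end{gather}
In addition, we need \emph{one} of the following conditions.
\begin{itemize}
\item \textbf{Regular kernel, arbitrary set.} For $x,z,y\in\Omega$ with $|x-z|\le|y-z|/2$,
\begin{equation}\tag{R1}\label{R1}
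|K(x,y)-K(z,y)|\le\Lambda|x-z|^\nu|y-z|^{-n-\nu}.
\end{equation}
\item \textbf{Measurable kernel, corkscrew set.} For $z\in\Omega$ and $r\le R_\Omega$,
\begin{equation}\tag{R2}\label{R2}
\Omega_r(z)\text{ contains a ball of radius }r/\Lambda,\qquad\text{and}\qquad V\le\Lambda d^{-2s}.
\end{equation}
\end{itemize}

Let $\tau_D=\A_D^{-1}1$ and $\tau=\tau_\Omega$. We use some standard facts on Dirichlet forms, cf.\ \cite{FOT}. The spaces $H(D)$ are stable under truncation and under multiplication by Lipschitz functions. If $\varphi\in H(\Omega)$ and $0\le\varphi\le\psi\in H(D)$, then $\varphi\in H(D)$. Moreover,
\begin{gather}
0<\tau_D\le C|D|^{2s/N}\quad\text{a.e. in }D,\label{taubound}\\
\E(\tau_D,\varphi)\le\int_D\varphi\dd x\qquad\text{for }0\le\varphi\in H(\Omega).\label{subsol}
\end{gather}
Indeed, the Nash inequality \eqref{L2} gives $\|e^{-t\A_D}\|_{1\to\infty}\le Ct^{-N/2s}$ and $\A_D\ge c|D|^{-2s/N}$, whence \eqref{taubound}. Inequality \eqref{subsol} follows from $\tau_D-e^{-t\A}\tau_D\le\tau_D-e^{-t\A_D}\tau_D\le t\mathbf 1_D$.

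\subsection{The nonlinearity $F$}

We assume that $F$ is an odd increasing homeomorphism of $\RR$, locally Lipschitz on $(0,\infty)$, and that for some $0<m_0\le m_1<\infty$
\begin{equation}\tag{F1}\label{F1}
m_0\le\frac{rF'(r)}{F(r)}\le m_1\qquad\text{for a.e. }r>0 .
\end{equation}
For differentiability in time we also ask that $F\in C^1(0,\infty)$ and
\begin{equation}\tag{F2}\label{F2}
|\log F'(r)-\log F'(r')|\le\Lambda|\log(r/r')|^\nu\qquad\text{for }0<r'\le r\le2r' .
\end{equation}
The nonlinearities of \cite{BF}, which satisfy $0<\mu_0\le FF''/(F')^2\le\mu_1<1$, verify \eqref{F1} with $m_i=1/(1-\mu_i)$ and \eqref{F2} with $\nu=1$. For nonnegative solutions, oddness is no restriction.

\subsection{Weak dual solutions}

\begin{defn}
A bounded weak dual solution with datum $u_0$ is a bounded function $u\in C([0,\infty);L^1(\Omega))$ such that
\begin{equation}\label{dual}
\AI u(t)+\int_0^tF(u(t'))\dd t'=\AI u_0\qquad\text{for all }t\ge0.
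\end{equation}
\end{defn}

These solutions are unique and ordered, see Lemma \ref{approx}. The minimal weak dual solutions of \cite{BF,BV} may have unbounded data, but they are bounded at positive times, so our results apply to them after a shift in time.

We also use the classical theory of nondegenerate equations. Let $\Gamma(x,y)$ be measurable in $x$, increasing and bi-Lipschitz in $y\in\RR$ uniformly in $x$, with $\Gamma(x,0)=0$. For $g\in\RR$ and $y_0\in L^2(D)$, the problem
\begin{equation}\label{nondeg}
\partial_t\Gamma(x,y)+\A_Dy=g,\qquad y(0)=y_0,
\end{equation}
is a gradient flow in $H(D)^*$, cf.\ \cite{Br}. It has a unique solution in $C([0,\infty);L^2(D))$ which is \emph{strong}, that is, $y\in H^1(I;L^2(D))\cap L^2(I;H(D))$ for every compact $I\subset(0,\infty)$. The solution is monotone with respect to $(g,y_0)$.

\subsection{Main results}

In all the statements below we assume \eqref{L1}, \eqref{L2}, \eqref{F1}, and either \eqref{R1} or \eqref{R2}.

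\begin{thm}[\textbf{Boundary Regularity}]\label{main}
There exists $\alpha\in(0,1)$, depending only on $N,s,\Lambda,\nu,m_0,m_1$, such that every bounded weak dual solution, of any sign, satisfies
\begin{equation}\label{mainest}
|F(u(t))|\le\frac{\|u_0\|_\infty}{t}\,\tau\qquad\text{and}\qquad
\Big\|\frac{F(u)}{\tau}\Big\|_{C^\alpha([t_1,\infty)\times\overline\Omega)}\le C
\end{equation}
for all $t,t_1>0$. The constant $C$ depends in addition only on $t_1$, $F(1)$, $R_\Omega$ and an upper bound for $\|u_0\|_\infty$.
\end{thm}

\begin{thm}[\textbf{Positivity and Regularity in Time}]\label{time}
Let $0\le u_0\not\equiv0$, let $T_*=\sup\{t:u(t)\not\equiv0\}\in(0,\infty]$, and let $I\subset(0,T_*)$ be a compact interval.
\begin{enumerate}
\item[\rm(i)] There is $c>0$ such that $F(u)\ge c\,\tau$ in $I\times\Omega$.
\item[\rm(ii)] If \eqref{F2} holds, then $\partial_t\big(F(u)/\tau\big)\in C^{\alpha_1}(I\times\overline\Omega)$, where $\alpha_1>0$ has the same dependence as $\alpha$. In particular $|\partial_tu|\le Cu$ in $I\times\Omega$, and \eqref{eq} holds in $L^\infty(\Omega)$ at every $t\in I$.
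\end{enumerate}
Here $c$ and $C$ may depend on $u$ and $I$.
\end{thm}

\begin{cor}[\textbf{Smooth Domains}]\label{smooth}
Let $\Omega$ be of class $C^{1,1}$ and let $\A$ be the Restricted Fractional Laplacian. For every bounded weak dual solution, $F(u)/d^s$ is H\"older continuous on $[t_1,\infty)\times\overline\Omega$. Under the assumptions of Theorem \ref{time}\,{\rm(ii)}, we have $F(u(t))\in C^s(\RR^N)$ and $F(u(t))/d^s\in C^{s-\ve}(\overline\Omega)$ for every $\ve\in(0,s)$, uniformly for $t\in I$. If moreover $F$ is convex on $(0,\infty)$, then
\[
|u(t,x)-u(t',x')|\le C\big(F^{-1}(|x-x'|^s)+|t-t'|\big)\qquad\text{in }I\times\overline\Omega,
\]
and the modulus $F^{-1}(r^s)$ is optimal.
\end{cor}

\begin{cor}[\textbf{Large Times}]\label{large}
Let $m_0>1$, and define $Y(t)>0$ by $tF(Y)=Y$. Let $u$ be a bounded weak dual solution, of any sign.
\begin{enumerate}
\item[\rm(i)] The functions $(t,x)\mapsto F(u(Tt,x))/\big(F(Y(T))\,\tau(x)\big)$ are bounded in $C^\alpha([1,\infty)\times\overline\Omega)$, independently of $u$ and of $T>0$.
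\item[\rm(ii)] Let $F(u)=|u|^{m-1}u$, and let $0\le S\not\equiv0$ be a bounded solution of $\A S^m=S/(m-1)$. Suppose that $t_k^{1/(m-1)}u(t_k)\to S$ in $L^1(\Omega)$ along a sequence $t_k\to\infty$. Then $u$ becomes positive in all of $\Omega$ in finite time, and $\|t^{1/(m-1)}u(t)/S-1\|_\infty=O(1/t)$.
\end{enumerate}
\end{cor}

\begin{rem}[Scope of the results]
(a) Let $(\lambda_1,\Phi_1)$ be the first eigenpair of $\A$. The two theorems, applied to $F(u)=u$ and $u=e^{-\lambda_1t}\Phi_1$, show that $\Phi_1/\tau$ is H\"older continuous and bounded away from zero. So $\tau$ can be replaced by $\Phi_1$, which is the normalization of \cite{BF}, with constants $C$ that now depend on $\Omega$ and $\A$.

(b) We do not claim that $\alpha$ is optimal. The method needs the lower bound in \eqref{L1}, so it covers neither the local case nor the Spectral Fractional Laplacian. We do not identify the asymptotic profile for non-homogeneous $F$.
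\end{rem}

\section{Estimates for the Torsion Function}\label{sec3}

For $z\in\Omega$ and $r>0$ we write $\tau_r=\tau_{\Omega_r(z)}$ and define
\[
M(z,r)=1+\int_\Omega\frac{\tau(y)\dd y}{(r+|y-z|)^{n}},\qquad\lambda(z,r)=r^{2s}M(z,r).
\]
Clearly $M(kr)\le M(r)\le k^nM(kr)$ for $k\ge1$, and $M(y,r)\asymp M(z,r)$ if $|y-z|\le r$. In this section constants depend only on $N,s,\Lambda$.

\begin{lem}\label{torsion}
Assume \eqref{L1} and \eqref{L2}. Then:
\begin{enumerate}
\item[\rm(a)] $\tau\le CM(r)\tau_r$ in $\Omega_{r/2}$.
\item[\rm(b)] $\tau\le C\lambda(r)$ in $\Omega_r$, and $\lambda(\rho)\le C\lambda(r)$ for $\rho\le r$.
\item[\rm(c)] The function $1+\int_{\Omega\setminus B_r}\tau(y)K(x,y)\dd y$ is at least $cM(r)$ in $\Omega_r$, and at most $CM(r)$ in $\Omega_{r/2}$.
\item[\rm(d)] $M(r)\tau_r\le C\tau$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The assumptions are invariant under translations and dilations, so in the proof of (a) we take $z=0$, $r=1$ and $M=M(1)$. For $w\in H(\Omega)$ and $\eta$ Lipschitz we have the identity
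\begin{equation}\label{ims}
\E(w\eta,w\eta)=\E(w,w\eta^2)+\frac12\iint w(x)w(y)\big(\eta(x)-\eta(y)\big)^2K(x,y)\dd x\dd y .
\end{equation}

\textbf{Step 1: An $L^2$ bound.} The function $\eta=(1+|x|)^{-n}$ satisfies
\[
\big(\eta(x)-\eta(y)\big)^2K(x,y)\le C\eta(x)\eta(y)\big(1+|x-y|^{2-n}\mathbf 1_{|x-y|\le1}\big).
\]
Let $f=\tau\eta$, so that $\|f\|_1\le M$. By \eqref{ims}, $\E(f,f)\le C(M^2+\|f\|_2^2)$. Then \eqref{L2} gives $\|f\|_2\le CM$.

\textbf{Step 2: Proof of (a).} Let $\ell=C_*M$, with $C_*$ large, and $w=\ell^{-1}(\tau-(\ell+1)\tau_1)_+$. We show that $w=0$ in $\Omega_{1/2}$. If $\eta$ is compactly supported in $B_1$, then $w\eta^2\in H(\Omega_1)$ and
\[
\E(w,w\eta^2)\le\ell^{-1}\E\big(\tau-(\ell+1)\tau_1,w\eta^2\big)=-\int w\eta^2 .
\]
Set $r_j=\frac12+2^{-j-1}$ and $X_j=\int_{\Omega_{r_j}}w^2$. Let $0\le\eta_j\le1$ equal $1$ in $B_{r_{j+2}}$ and $0$ outside $B_{r_{j+1}}$, with $|\nabla\eta_j|\le C2^j$. In \eqref{ims} we separate the pairs in $B_{r_j}\times B_{r_j}$ from the others. For $\eta\in\{\eta_j,\eta_j^2\}$ this gives
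\[
\E(w\eta,w\eta)+(1-t_j)\int w\eta^2\le C4^jX_j,
\]
where
\[
t_j=\sup_{x\in\Omega_{r_{j+1}}}\int_{\Omega\setminus B_{r_j}}w(y)K(x,y)\dd y\le\frac{C}{C_*}+C\sum_{i<j}2^{in}X_i^{1/2}.
\]
If $t_j\le1/2$, both $\|w\eta_j^2\|_1$ and $\E(w\eta_j^2,w\eta_j^2)$ are at most $C4^jX_j$. Hence \eqref{L2} yields
\[
X_{j+2}\le C(4^jX_j)^{1+\chi},\qquad\chi=2s/n .
\]
Fix $L\ge4^{n+1}$ with $L^\chi\ge4^{1+\chi}$, then $\ve$ small, then $C_*$ large. By Step 1, $X_1\le X_0\le CC_*^{-2}\le\ve/L$. By induction, $t_j\le1/2$ and $X_j\le\ve L^{-j}$ for all $j$. This proves (a).

\textbf{Step 3: Proof of (b), (c), (d).} The first part of (b) follows from (a) at radius $2r$ and \eqref{taubound}. It implies $M(\rho)\le2^nM(r)+C\lambda(r)\rho^{-2s}$, which is the second part.

The upper bound in (c) is immediate. For the lower bound, (b) at radius $kr$ gives
\[
\int_{\Omega_r}\frac{\tau(y)\dd y}{(kr+|y-z|)^{n}}\le Ck^{-N}M(kr)\le\tfrac12M(kr)
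\]
for a fixed large $k$. Thus $1+\int_{\Omega\setminus B_r}\tau(y)(r+|y-z|)^{-n}\dd y\ge M(kr)/2\ge cM(r)$, and we use \eqref{L1}.

Finally, take $c$ as in (c), and let $Z=cM(r)\tau_r-\tau$. Then $Z_-=\tau$ outside $B_r$. By \eqref{subsol} and (c),
\[
(cM(r)-1)\int Z_+\ge\E(Z,Z_+)\ge\E(Z_+,Z_+)+(cM(r)-1)\int Z_+ .
\]
Hence $Z_+=0$, which is (d).
\end{proof}

\section{Reduction of the Oscillation}\label{sec4}

\subsection{Intrinsic cylinders and confinement}

In Sections \ref{sec4} and \ref{sec5} we assume \eqref{L1} and \eqref{L2}, and $v=\tau q$ is a strong solution of
\begin{equation}\label{gen}
\partial_tu+\A v=0,\qquad u=\beta(x,q),
\end{equation}
on the time intervals under consideration, all of which end at a fixed time $t_0$. We suppose that $\Gamma(x,y)=\beta(x,y/\tau(x))$ is as in \eqref{nondeg}. Its Lipschitz constants will not enter the estimates.

The quantitative assumption is the following. There are $p\ge1$ and locally finite measures $\mu_\lambda$ on $\RR$, for $\lambda>0$, such that for all nondegenerate intervals $J'\subset J=[a_-,a_+]$ and all $\lambda\le\lambda'$,
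\begin{gather}
p^{-1}\mu_{\tau(x)}(J)\le\beta(x,a_+)-\beta(x,a_-)\le p\,\mu_{\tau(x)}(J),\tag{H1}\label{H1}\\
(\lambda'/\lambda)^{1/p}\mu_\lambda\le\mu_{\lambda'}\le(\lambda'/\lambda)^p\mu_\lambda,\tag{H2}\label{H2}\\
p^{-1}\big(|J'|/|J|\big)^{p}\le\mu_\lambda(J')/\mu_\lambda(J)\le p\,\big(|J'|/|J|\big)^{1/p}.\tag{H3}\label{H3}
\end{gather}
This setting will cover both \eqref{eq} and its linearization. Constants now depend on $N,s,\Lambda,\nu,p$.

The \emph{intrinsic time} of a ball and an interval is
\[
T(z,r,J)=\frac{\mu_{\lambda(z,r)}(J)}{|J|\,M(z,r)} .
\]
It is continuous in $(z,r)$, and $T(y,r,J)\asymp T(z,r,J)$ if $|y-z|\le r$. By \eqref{H3}, $T(r,J')\asymp T(r,J)$ if $J'\subset J$ and $|J'|\ge|J|/2$. With $\gamma_1=2s/p$ and $\gamma_2=2sp$ we also have
\begin{equation}\label{Tscale}
c\,(\rho/r)^{\gamma_2}\le\frac{T(\rho,J)}{T(r,J)}\le C(\rho/r)^{\gamma_1}\qquad\text{for }\rho\le r .
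\end{equation}
Indeed, let $k=M(\rho)/M(r)\ge1$ and $l=\lambda(\rho)/\lambda(r)=(\rho/r)^{2s}k\le C$. By \eqref{H2}, the quotient in \eqref{Tscale} lies between $cl^p/k$ and $Cl^{1/p}/k$.

The \emph{exterior force} on $B_r(z)$ at level $a\in\RR$ is
\[
E_r^a(t,x)=\int_{\Omega\setminus B_r(z)}\big(q(t,y)-a\big)\tau(y)K(x,y)\dd y-a .
\]
It is decreasing in $a$, and by Lemma \ref{torsion}\,(c),
\begin{equation}\label{slope}
-\partial_aE^a_r\asymp M(r)\qquad\text{in }\Omega_{r/2}.
\end{equation}

\begin{defn}
The interval $J=[a_-,a_+]$ \emph{confines} the solution on $I\times B_r(z)$ if, for all $t\in I$,
\[
q(t)\in J\ \text{ a.e. in }\Omega_r(z),\qquad E^{a_+}_r(t)\le0\le E_r^{a_-}(t)\ \text{ a.e. in }\Omega_{r/2}(z).
\]
If this holds with $I=[t_0-T(z,r,J),t_0]$, we say that $(r,J)$ is \emph{admissible} at $z$.
\end{defn}

Confinement is \emph{hereditary}: it is preserved if we shrink $I$, enlarge $J$, or pass to a ball $B_\rho(y)$ with $|y-z|+\rho/2\le r/2$. In the last case $E^{a_+}$ decreases and $E^{a_-}$ increases, because $q\in J$ in the region added to the integral.

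\subsection{A force moves the quotient}

\begin{lem}\label{relax}
For $\sigma,\vartheta\in(0,1]$ there are $\theta,\kappa_0\in(0,\frac12]$ with the following property. Let $T=T(r,J)$ and $I=[t_0-\vartheta T,t_0]$. Suppose that $J$ confines the solution on $I\times B_r$ and that
\[
E_r^{a_+}\le-\sigma|J|M(r)\qquad\text{in }I\times\Omega_{r/2}.
\]
Then $(\theta r,[a_-,a_+-\kappa|J|])$ is admissible for every $\kappa\in(0,\kappa_0]$. Symmetrically, if instead $E_r^{a_-}\ge\sigma|J|M(r)$, then $(\theta r,[a_-+\kappa|J|,a_+])$ is admissible.
\end{lem}

\begin{proof}
It suffices to prove the first statement, and we may assume that $\sigma$ is small. Let $g=\sigma|J|M(r)$, $\rho=\ve r$ with $\ve\le1/2$, and $t'=t_0-\vartheta T$.

\textbf{Step 1: A monotone barrier.} Let $y$ solve \eqref{nondeg} in $D=\Omega_\rho$, with $y(t')=0$ and
\[
\Gamma(x,y)=\beta(x,a_+)-\beta\big(x,a_+-y/\tau(x)\big).
\]
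By comparison, $0\le y\le g\tau_\rho$ and $y$ is nondecreasing in time. Since $\sigma$ is small, Lemma \ref{torsion}\,(d) gives $y/\tau\le|J|M(r)/M(\rho)$. By \eqref{H1}--\eqref{H3} and Lemma \ref{torsion}\,(b),
\[
\Gamma(x,y)\le C\Big(\frac{M(r)}{M(\rho)}\Big)^{1/p}\Big(\frac{\lambda(\rho)}{\lambda(r)}\Big)^{1/p}\mu_{\lambda(r)}(J)=C\ve^{2s/p}\,\frac{Tg}{\sigma}\le\frac{\vartheta Tg}4,
\]
if $\ve=\ve(\sigma,\vartheta)$ is small. We integrate the equation in time and use the monotonicity of $y$:
\[
(t-t')y(t)\ge\int_{t'}^ty=\A_D^{-1}\big[(t-t')g-\Gamma(\cdot,y(t))\big].
\]
Hence $y(t)\ge g\tau_\rho/2$ for $t\in I'=[t_0-\vartheta T/2,t_0]$. By Lemma \ref{torsion}\,(a) and (b),
\begin{equation}\label{gain}
y\ge c\,\sigma\ve^{2s}|J|\,\tau\qquad\text{in }I'\times\Omega_{\rho/2}.
\end{equation}

\textbf{Step 2: Comparison.} Set $Z=v-a_+\tau+y$ and $w=u-\beta(x,a_+)+\Gamma(x,y)$. These functions have the same sign, and $Z\le y$ in $\Omega_r$. For $\delta>0$ let $\varphi=\min\{Z_+/\delta,1\}\mathbf 1_{\Omega_r}$. Since $Z_+=0$ in $\Omega_r\setminus B_\rho$, the indicator can be replaced by a Lipschitz cutoff. Thus $\varphi\in H(\Omega)$, and $\varphi\in H(D)$ because $0\le\varphi\le y/\delta$. Testing both equations with $\varphi$, we get
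\[
\int\varphi\,\partial_tw=-\E(Z,\varphi)+(g-a_+)\int\varphi .
\]
In $\E(Z,\varphi)$, the potential term and the pairs in $\Omega_r\times\Omega_r$ give nonnegative contributions. Also $Z\varphi\ge0$, and $Z=(q-a_+)\tau$ outside $B_r$. Therefore
\[
\int\varphi\,\partial_tw\le\int\varphi\,\big(E_r^{a_+}+g\big)\le0 .
\]
Letting $\delta\to0$, we see that $\int_{\Omega_r}w_+$ is nonincreasing. It vanishes at $t'$, so $v\le a_+\tau-y$ in $I\times\Omega_r$.

\textbf{Step 3: Conclusion.} Let $J'=[a_-,a_+-\kappa|J|]$ with $\kappa\le\kappa_0=c'\sigma\ve^{2s}$ and $c'$ small. By \eqref{gain} and Step 2, $q\in J'$ in $I'\times\Omega_{\rho/2}$. By \eqref{slope} and Lemma \ref{torsion}\,(b),
\[
E_{\rho/2}^{a_+-\kappa|J|}\le E_r^{a_+}+C\kappa|J|\ve^{-2s}M(r)\le0\qquad\text{in }I'\times\Omega_{\rho/4}.
\]
The condition at $a_-$ is inherited, so $J'$ confines the solution on $I'\times B_{\rho/2}$. By \eqref{Tscale}, we can choose $\theta\le\ve/2$ such that $T(\theta r,J')\le2T(\theta r,J)\le\vartheta T/2$.
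\end{proof}

\subsection{Thick balls produce a force}

We say that $B_r(z)$ is \emph{$\eta$-thick} if $\int_{\Omega_{r/4}}\tau\ge\eta\,\lambda(r)r^N$.

\begin{lem}\label{inertia}
For every $\eta>0$ there are $\theta_1,\kappa_1\in(0,\frac12]$ such that the following holds. If $(r,J)$ is admissible and $B_r$ is $\eta$-thick, then $(\theta_1r,J')$ is admissible for some $J'\subset J$ with $|J'|=(1-\kappa_1)|J|$.
\end{lem}

\begin{proof}
Write $M,\lambda,T$ for the quantities at radius $r$, and set $\mu=\mu_\lambda(J)$ and $\psi=\tau_{r/2}$. By Lemma \ref{torsion}, $\psi\le C\tau/M$ in $\Omega$ and $\psi\ge c\tau/M$ in $\Omega_{r/4}$.

\textbf{Step 1: A slow average.} Let $W=a_+\tau-v$, which is nonnegative in $\Omega_r$. Let $0\le\zeta\le1$ be a Lipschitz cutoff supported in $B_r$ and equal to $1$ in $B_{3r/4}$. By \eqref{subsol}, $\E(\zeta W,\psi)\le\int_{\Omega_{r/2}}W$. Since $(1-\zeta)W$ and $\psi$ have disjoint supports,
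\[
\E\big((1-\zeta)W,\psi\big)\le-\int\psi(x)\int_{\Omega\setminus B_r}W(y)K(x,y)\dd y\dd x .
\]
Consequently, for a.e.\ $t\in[t_0-T,t_0]$,
\[
\frac{\rm d}{{\rm d}t}\int u\psi=\E(W,\psi)-a_+\int\psi\le\int_{\Omega_{r/2}}W+\int\psi E_r^{a_+}\le C|J|\lambda r^N .
\]
The same argument at level $a_-$ gives a lower bound. Since $|J|\lambda r^N=\mu r^n/T$, we obtain
\begin{equation}\label{slow}
\Big|\frac{\rm d}{{\rm d}t}\int u\psi\Big|\le\frac{C\mu r^n}{T}.
\end{equation}

\textbf{Step 2: A persistent deficit.} From now on constants may depend on $\eta$. By \eqref{H1}, \eqref{H2}, thickness and Jensen's inequality,
\[
\int\big(\beta(x,a_+)-\beta(x,a_-)\big)\psi\ge\frac{c\mu}M\int_{\Omega_{r/4}}\Big(\frac\tau\lambda\Big)^p\tau\ge c\mu r^n .
\]
At time $t_0$, one of $\int(\beta(x,a_+)-u)\psi$ and $\int(u-\beta(x,a_-))\psi$ is at least half of this. By symmetry we assume that it is the first. By \eqref{slow} there is $\vartheta>0$ such that, for all $t\in[t_0-\vartheta T,t_0]$,
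\[
c\mu r^n\le\int\big(\beta(x,a_+)-u(t)\big)\psi\le\frac{C\mu}M\int_{\Omega_{r/2}}\Big(\frac{a_+-q(t)}{|J|}\Big)^{1/p}\tau .
\]
The last step uses \eqref{H1}--\eqref{H3}. Since $\tau\le C\lambda$ in $\Omega_r$, H\"older's inequality gives
\[
\int_{\Omega_{r/2}}(a_+-q(t))\,\tau\ge c|J|\lambda r^N .
\]

\textbf{Step 3: The force.} If $\rho=\ve r$ with $\ve$ small, then $\Omega_\rho$ contributes at most half of this lower bound. Hence, in $[t_0-\vartheta T,t_0]\times\Omega_{\rho/2}$,
\[
E_\rho^{a_+}=E_r^{a_+}-\int_{\Omega_r\setminus B_\rho}(a_+-q)\,\tau K\dd y\le-c|J|M\le-c'|J|M(\rho).
\]
Since $T(\rho,J)\le CT$, Lemma \ref{relax} applies at radius $\rho$.
\end{proof}

\section{H\"older Estimates}\label{sec5}

\subsection{A modulus in time at every scale}

The next estimate concerns $v$ rather than $q$. It needs neither \eqref{R1} nor \eqref{R2}.

\begin{prop}\label{timemod}
There is $\delta>0$ such that, if $(r,J)$ is admissible at $z$ and $0<h\le T(z,r,J)$, then
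\[
|v(t_0)-v(t_0-h)|\le C\lambda(z,r)\,|J|\Big(\frac h{T(z,r,J)}\Big)^\delta\qquad\text{a.e. in a neighbourhood of }z.
\]
\end{prop}

\begin{proof}
Fix $\theta_0$ so small that $(5^n+1)\theta_0^{2s}\le1/2$ and $T(\theta_0\rho,J)\le T(\rho,J)$ for all $\rho$ and $J$. Let $\eta=\theta_0^n$. If $B_\rho$ is not $\eta$-thick, splitting the integral at $B_{\rho/4}$ gives
\[
M(\theta_0\rho)\le5^nM(\rho)+(\theta_0\rho)^{-n}\eta\lambda(\rho)\rho^N=(5^n+1)M(\rho).
\]
In that case $\lambda(\theta_0\rho)\le\lambda(\rho)/2$.

Starting from $(r,J)$, we define admissible pairs $(r_k,J_k)$. If $B_{r_k}$ is $\eta$-thick we use Lemma \ref{inertia}. Then $|J_k|$ is multiplied by $1-\kappa_1$, and $\lambda(r_k)$ by at most the constant $C$ of Lemma \ref{torsion}\,(b). Otherwise we take $(\theta_0r_k,J_k)$, and $\lambda(r_k)$ is at least halved.

Choose $\chi\in(0,1)$ with $C^\chi(1-\kappa_1)<1$. In both cases $\lambda(r_k)^\chi|J_k|$ is multiplied by at most a fixed $\omega<1$. Also $T(r_k,J_k)\ge c_1^kT(r,J)$ for a fixed $c_1\in(0,1)$, and $\tau\le C\lambda(r_k)^\chi\lambda(r)^{1-\chi}$ in $\Omega_{r_k}$. So, if $h\le c_1^kT(r,J)$,
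\[
|v(t_0)-v(t_0-h)|\le\tau|J_k|\le C\omega^k\lambda(r)|J|\qquad\text{a.e. in }\Omega_{r_k}.
\]
We conclude by taking the largest such $k$.
\end{proof}

\subsection{The initial radii}

Fix $J=[-A,A]$ and $T_0>0$. For $z\in\Omega$, let $r_z$ be the smallest radius with $T(z,r_z,J)=T_0$. It exists by \eqref{Tscale}, and it is a lower semicontinuous function of $z$. Again by \eqref{Tscale}, $r_y\asymp r_z$ and $\lambda(y,r_y)\asymp\lambda(z,r_z)$ if $|y-z|\le r_z$.

\begin{lem}\label{radii}
For every $z\in\Omega$ we have $\displaystyle\int_\Omega\frac{\lambda(y,r_y)\dd y}{(r_z+|y-z|)^n}\le CM(z,r_z)$.
\end{lem}

\begin{proof}
Let $D(x,y)=r_x+|x-y|$. With $R=D(x,y)$ we have
\[
T(y,R,J)\asymp T(x,R,J)\ge c(R/r_x)^{\gamma_1}T_0 .
\]
We compare this with $T(y,r_y,J)=T_0$ by means of \eqref{Tscale}. If $r_y\le R$, we get $(r_y/R)^{\gamma_2}\le C(r_x/R)^{\gamma_1}$. If $r_y>R$, we get $r_y\le Cr_x$. In both cases $r_y\le CR\,(r_x/R)^{\gamma_1/\gamma_2}$. It follows that
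\[
D(x,y)\asymp D(y,x)\qquad\text{and}\qquad\int_\Omega r_y^{2s}D(x,y)^{-n}\dd y\le C .
\]
Since $D(z,w)\le D(z,y)+D(y,w)$, we also have
\[
D(z,y)^{-n}D(y,w)^{-n}\le CD(z,w)^{-n}\big(D(z,y)^{-n}+D(w,y)^{-n}\big).
\]
Now write $\lambda(y,r_y)=r_y^{2s}\big(1+\int\tau(w)D(y,w)^{-n}\dd w\big)$ and integrate first in $y$.
\end{proof}

\subsection{Decay of the oscillation}

By \eqref{taubound}, $M(z,R_\Omega)\asymp1$. Hence, for every $z\in\Omega$,
\begin{equation}\label{TOmega}
T(z,R_\Omega,J)\asymp T_\Omega:=\inf_{y\in\Omega}T(y,R_\Omega,J)\asymp\mu_{R_\Omega^{2s}}(J)/|J| .
\end{equation}

\begin{thm}\label{core}
Assume \eqref{R1} or \eqref{R2}. Let $0<T_0\le T_\Omega$ and $|q|\le A$ in $[t_0-T_0,t_0]\times\Omega$. There are $\alpha\in(0,1)$ and $C$, depending only on $N,s,\Lambda,\nu,p$, such that for all $z\in\Omega$ and $\ve\in(0,1]$,
\[
\operatorname*{ess\,osc}_{[t_0-\ve T_0,\,t_0]\times\Omega_{\ve r_z}(z)}q\le CA\,\ve^\alpha .
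\]
\end{thm}

\begin{proof}
The interval $J=[-A,A]$ confines the solution on every ball during $[t_0-T_0,t_0]$. So $(r_y,J)$ is admissible at every $y\in\Omega$.

Fix $z$. It suffices to find structural constants $\theta,\kappa\in(0,\frac12]$ and nested intervals $J=J_0\supset J_1\supset\cdots$ such that
\begin{equation}\label{induct}
(r_k,J_k)\text{ is admissible at }z,\qquad r_k=\theta^kr_z,\qquad|J_k|=(1-\kappa)^k|J| .
\end{equation}
Indeed, $T(r_k,J_k)\ge c_1^kT_0$ for a fixed $c_1>0$, and the theorem follows.

\textbf{Step 1: The case \eqref{R2}.} For $r\le r_z\le R_\Omega$, the set $\Omega_{r/4}$ contains a ball of radius $cr$. Let $\varphi$ be a standard bump function supported in the concentric ball of half the radius. Then
\[
\int\tau_{r/4}\ge\frac{\big(\int\varphi\big)^2}{\E(\varphi,\varphi)}\ge cr^n .
\]
By Lemma \ref{torsion}\,(d), $B_r$ is $c$-thick. Thus \eqref{induct} follows from Lemma \ref{inertia}.

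\textbf{Step 2: The case \eqref{R1}. The force is almost constant.} Write $1-\kappa=\theta^{\alpha_0}$. We shall choose $\theta$ and $\kappa$ at the end, in such a way that
\begin{equation}\label{alpha0}
\alpha_0\le\min\{\gamma_1/2,\ \gamma_1\delta/4,\ \nu/2\}.
\end{equation}
The constants in this step do not depend on $\theta$, $\kappa$ or $k$. Suppose that \eqref{induct} holds up to the index $k$. Write $r=r_k$, $M=M(r)$, $T=T(r,J_k)$, and let $a$ be the midpoint of $J_k$. We claim that, for small $\ve$,
\begin{equation}\label{flat}
\big|E^a_{r/4}(t,x)-E^a_{r/4}(t_0,z)\big|\le C(\ve^\delta+\ve^\nu)|J_k|M\qquad\text{in }[t_0-\ve T,t_0]\times\Omega_{\ve r}.
\end{equation}
The left-hand side is at most the integral over $\Omega\setminus B_{r/4}$ of
\begin{equation}\label{integrand}
|v(t,y)-v(t_0,y)|\,K(x,y)+|q(t_0,y)-a|\,\tau(y)\,|K(x,y)-K(z,y)| .
\end{equation}
For $R\in[r,r_z]$, let $J(R)=J_j$, where $j$ is the largest index with $r_j\ge R$. By \eqref{Tscale}, \eqref{alpha0} and the inclusion $J_k\subset J(R)$,
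\begin{equation}\label{older}
|J(R)|\le2(R/r)^{\alpha_0}|J_k|,\qquad T(z,R,J(R))\ge c\,(R/r)^{\gamma_1/2}\,T .
\end{equation}

Consider first an annulus $\Omega_{R/4}\setminus B_{R/8}$, with $R=2^ir\le r_z$ and $i\ge1$. By heredity and \eqref{Tscale}, there is a fixed $c_0$ such that $(c_0R,J(R))$ is admissible at each point of $\Omega_{R/4}$. We apply Proposition \ref{timemod} at these points. By \eqref{older}, for a.e.\ $y\in\Omega_{R/4}$,
\[
|v(t,y)-v(t_0,y)|\le C\lambda(R)\,|J(R)|\,\ve^\delta(r/R)^{\gamma_1\delta/2}.
\]
In the same set, $|q-a|\tau\le C\lambda(R)|J(R)|$. Since $\lambda(R)\le R^{2s}M$, conditions \eqref{L1} and \eqref{R1} show that the integral of \eqref{integrand} over the annulus is at most
\begin{equation}\label{annulus}
C|J_k|M\,(R/r)^{\alpha_0}\Big[\ve^\delta(r/R)^{\gamma_1\delta/2}+\ve^\nu(r/R)^\nu\Big].
\end{equation}

The rest of $\Omega\setminus B_{r/4}$ lies outside $B_{r_z/8}$. There we apply Proposition \ref{timemod} to the pairs $(r_y,J)$, and obtain
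\[
|v(t,y)-v(t_0,y)|\le C\lambda(y,r_y)\,|J|\,(\ve T/T_0)^\delta\qquad\text{for a.e. }y .
\]
We also have $|q-a|\le|J|$ and $M(r_z)\le M$. By Lemma \ref{radii}, \eqref{R1} and \eqref{older}, this region contributes at most \eqref{annulus} with $R=r_z$. By \eqref{alpha0} the terms \eqref{annulus} decay geometrically in $i$, and their sum gives \eqref{flat}.

\textbf{Step 3: The case \eqref{R1}. Conclusion.} Suppose that $E^a_{r/4}(t_0,z)\le0$; the other case is symmetric. Let $a_+=a+|J_k|/2$. By \eqref{slope} and \eqref{flat}, we can fix a structural $\ve\le1/16$ such that, in $[t_0-\ve T,t_0]\times\Omega_{\ve r}$,
\[
E^{a_+}_{2\ve r}\le E^{a_+}_{r/4}\le-c|J_k|M\le-c'|J_k|M(2\ve r).
\]
Since $T(2\ve r,J_k)\le CT$, Lemma \ref{relax} applies at radius $2\ve r$ with structural $\sigma$ and $\vartheta$. It provides structural $\theta$ and $\kappa_0$ such that \eqref{induct} holds at the index $k+1$, for any $\kappa\le\kappa_0$. We fix this $\theta$, and then take $\kappa\le\kappa_0$ so small that \eqref{alpha0} holds.
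\end{proof}

\section{Proof of the Main Results}\label{sec6}

\subsection{Approximate solutions}

\begin{lem}\label{approx}
There are odd bi-Lipschitz functions $F_k$, converging to $F$ locally uniformly, which satisfy \eqref{F1} with constants depending only on $m_0,m_1$. If $F$ satisfies \eqref{F2}, so do the $F_k$, uniformly in $k$. Let $u$ be a bounded weak dual solution, and let $u_k$ be the strong solution for $F_k$ with the same datum. Then
\begin{equation}\label{upper}
|u_k|\le\|u_0\|_\infty,\qquad|F_k(u_k(t))|\le\|u_0\|_\infty\,\tau/t,
\end{equation}
and $u_k(t)\to u(t)$ in $H(\Omega)^*$ for every $t$. In particular, bounded weak dual solutions are unique and ordered.
\end{lem}

\begin{proof}
The inverse $b=F^{-1}$ satisfies $1/m_1\le rb'(r)/b(r)\le1/m_0$ for a.e.\ $r>0$. Choose points $\ve_k\to0$ and $R_k\to\infty$ where this holds. Let $b_k(0)=0$ and
\[
b_k'(r)=b'\big(\min\{\max\{|r|,\ve_k\},R_k\}\big).
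\]
On $[\ve_k,R_k]$ we have $b_k=b-b(\ve_k)+\ve_kb'(\ve_k)\asymp b$, and $b_k$ is affine on the two remaining parts of $(0,\infty)$. Hence $F_k=b_k^{-1}$ has the stated properties.

The first bound in \eqref{upper} is the maximum principle. Let $\bar u$ be the solution for $F_k$ with constant datum $\|u_0\|_\infty$. By comparison, $|u_k|\le\bar u$ and $\bar u$ is nonincreasing in time. So \eqref{dual} gives
\[
tF_k(\bar u(t))\le\int_0^tF_k(\bar u)\le\|u_0\|_\infty\tau .
\]
Finally, let $w=u-u_k$. By \eqref{dual} and the monotonicity of $F$,
\[
\frac{\rm d}{{\rm d}t}\int w\,\AI w=-2\int\big(F(u)-F_k(u_k)\big)w\le C\sup_{|r|\le\|u_0\|_\infty}|F(r)-F_k(r)|\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The function $q_k=F_k(u_k)/\tau$ solves \eqref{gen} with $\beta(x,a)=b_k(\tau(x)a)$. Take
\[
{\rm d}\mu_\lambda=b_k(\lambda|a|)\,\frac{{\rm d}a}{|a|}.
\]
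Since $1/p\le rb_k'/b_k\le p$ for some $p=p(m_0,m_1)$, conditions \eqref{H1} and \eqref{H2} hold. To check \eqref{H3}, let $R=\max_J|a|$. If $|J|<R/2$, the density of $\mu_\lambda$ is comparable to a constant on $J$. Otherwise $|J|\asymp R$, and we use that every interval $J'\subset[-R,R]$ satisfies
\[
c\,(|J'|/R)^p\le\mu_\lambda(J')/b_k(\lambda R)\le C(|J'|/R)^{1/p}.
\]
In both cases \eqref{H3} holds after enlarging $p$.

Let $A\ge2\|u_0\|_\infty/t_1$ be positive. By \eqref{upper}, $|q_k|\le A$ for $t\ge t_1/2$. We apply Theorem \ref{core} at every $t_0\ge t_1$, with $T_0=\min\{t_1/2,T_\Omega\}$. By \eqref{TOmega} and \eqref{Tscale},
\[
T_\Omega\asymp b_k(R_\Omega^{2s}A)/A,\qquad r_z\ge cR_\Omega\,(T_0/T_\Omega)^{1/\gamma_1}.
\]
So, for large $k$, both $T_0$ and $r_z$ are bounded below in terms of the quantities listed in the theorem. Hence the $q_k$ are bounded in $C^\alpha([t_1,\infty)\times\overline\Omega)$. By the Arzel\`a--Ascoli theorem and Lemma \ref{approx}, they converge locally uniformly to $F(u)/\tau$, and \eqref{mainest} follows. \qed

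\subsection{Proof of Theorem \ref{time}}

We prove the estimates for $u_k$, uniformly for large $k$, and drop the index. They pass to the limit because $q_k$ converges locally uniformly. We work in a compact subinterval of $(0,T_*)$ containing $I$ in its interior, and shrink it finitely many times. On this interval $0\le q\le A$, the function $q$ is bounded in $C^\alpha$, and $\int v(t)\ge c_2>0$.

\textbf{Step 1: Positivity.} The interval $J=[0,A]$ confines the solution on every ball. Fix $r$ so small, independently of $z$, that $\int_{\Omega_r}v(t)\le c_2/2$ and that $T(z,r,J)$ is smaller than the available margin of time. Then $E_r^0\ge c_2/(2\Lambda R_\Omega^n)$, while $M(z,r)\le C(R_\Omega/r)^{2s}$. So Lemma \ref{relax} applies with $\sigma$ independent of $z$, and gives $q\ge\kappa_0A$ near $z$. This proves (i).

\textbf{Step 2: The equation for time differences.} Let $P(t)=\int^tq$ and $\Delta_hf=f(\cdot+h)-f$. Set $Z=-\Delta_hP$, so that $\|Z\|_\infty\le Ah$ and $\partial_tZ=-\Delta_hq$. By \eqref{dual},
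\[
\A(\tau Z)=\Delta_hu=-\varrho\,\partial_tZ,\qquad\text{where}\quad\varrho(t,x)=\tau\int_0^1b'\big(\tau(q+\xi\Delta_hq)\big)\dd\xi .
\]
By Step 1 and \eqref{F1}, $\varrho\asymp b(\tau)$. Fix a time $t_*$ and an irrational $\gamma\in(0,\alpha\nu)$. Define $\varrho_*=\varrho(t_*,\cdot)$ and $\mathcal Bf=\varrho_*^{-1}\A(\tau f)$. Then
\begin{equation}\label{frozen}
\partial_tZ+\mathcal BZ=e\,\partial_tZ,\qquad e=1-\varrho/\varrho_*,\qquad\|e(t)\|_\infty\le C|t-t_*|^\gamma .
\end{equation}
The last bound follows from \eqref{F2}, Step 1 and the H\"older continuity of $q$.

\textbf{Step 3: The frozen semigroup.} The operator $\mathcal B$ is self-adjoint in $L^2(\varrho_*\tau\dd x)$. By comparison with $\pm1$, the semigroup $S_t=e^{-t\mathcal B}$ is a contraction in $L^\infty$. Its orbits solve \eqref{gen} with $\beta(x,a)=\varrho_*(x)a$, and \eqref{H1}--\eqref{H3} hold with ${\rm d}\mu_\lambda=b(\lambda)\dd a$. So Theorem \ref{core} gives $\alpha',\delta_0>0$ such that
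\[
\|(S_h-1)S_t\|_{\infty\to\infty}\le C\min\{1,h/t\}^{\alpha'}\qquad\text{for }0<t\le\delta_0 .
\]
Fix an integer $l\ge3/\alpha'$. Since $(S_h-1)^lS_t=[(S_h-1)S_{t/l}]^l$, we get
\begin{equation}\label{high}
\|(S_h-1)^lS_t\|_{\infty\to\infty}\le C\min\{1,h/t\}^3\qquad\text{for }0<t\le\delta_0 .
\end{equation}
We may take $\delta_0$ as small as needed.

\textbf{Step 4: Bootstrap.} Suppose that $\|\Delta_hq\|_\infty\le Ch^\kappa$ for some $\kappa\in(0,1]$. Duhamel's formula for \eqref{frozen} gives, in $L^\infty$,
\begin{gather*}
Z(t_*+jh)=S_{jh}Z(t_*)+O(h^{1+\gamma+\kappa}),\qquad0\le j\le l,\\
Z(t_*)=S_{\delta_0}Z(t_*-\delta_0)+\int_0^{\delta_0}S_t\big[(e\,\partial_tZ)(t_*-t)\big]\dd t .
\end{gather*}
The first line shows that $\Delta_h^lZ(t_*)=(S_h-1)^lZ(t_*)+O(h^{1+\gamma+\kappa})$. By the second line and \eqref{high},
\[
\|\Delta_h^{l+1}P(t_*)\|_\infty\le Ch^{1+\gamma+\kappa}+Ch^4+Ch^\kappa\int_0^{\delta_0}\min\{1,h/t\}^3\,t^\gamma\dd t\le Ch^{1+\gamma+\kappa}.
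\]
Recall that a bounded continuous function whose differences of order $l+1$ are $O(h^\omega)$, with $\omega<l+1$ not an integer, is locally of class $C^\omega$; see \cite[Chapter 2]{DL}. Hence $q(\cdot,x)$ is bounded in $C^{\kappa+\gamma}$ on a slightly smaller interval, uniformly in $x$, provided that $\kappa+\gamma\ne1$.

Starting from $\kappa=\gamma$, finitely many steps show that $q$ is Lipschitz in time. One more step, with $\kappa=1$, bounds $q(\cdot,x)$ in $C^{1,\gamma}$. Then, for small $h$,
\[
|\partial_tq(t,x)-\partial_tq(t,x')|\le Ch^{-1}|x-x'|^\alpha+Ch^\gamma .
\]
Optimizing in $h$ gives the H\"older bound in (ii), with $\alpha_1=\alpha\gamma/(1+\gamma)$. Finally,
\[
\frac{\partial_tu}{u}=\frac{vb'(v)}{b(v)}\,\frac{\partial_tq}{q}
\]
is bounded, and differentiating \eqref{dual} gives \eqref{eq} at every $t\in I$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{smooth}]
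In a $C^{1,1}$ domain we have $\tau\asymp d^s$. Moreover, by \cite[Proposition 1.1]{RS1} and \cite[Theorem 1.2]{RS2},
\[
\|\AI f\|_{C^s(\RR^N)}+\|\AI f/d^s\|_{C^{s-\ve}(\overline\Omega)}\le C\|f\|_\infty .
\]
The first claim follows by taking $f=1$ and using Theorem \ref{main}. The second follows by taking $f=-\partial_tu(t)$. If $F$ is convex on $(0,\infty)$, then $F^{-1}$ is subadditive there, and this gives the modulus of continuity. It is optimal because $u\asymp F^{-1}(d^s)$, by \eqref{mainest}, Theorem \ref{time}\,(i) and \eqref{F1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
By \eqref{mainest}, $tF(\|u(t)\|_\infty)\le C\|u(t/2)\|_\infty$. By \eqref{F1}, $Y(t/2)\le CY(t)$. Let $X=\sup_{0<t\le T}\|u(t)\|_\infty/Y(t)$, which is finite. If $X>1$, these inequalities and \eqref{F1} give $X^{m_0}\le CX$. We thus recover the absolute bound $\|u(t)\|_\infty\le CY(t)$, cf.\ \cite{BV}.

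The function $u(Tt,x)/Y(T)$ solves \eqref{eq} with the nonlinearity $F(Y(T)\,\cdot)/F(Y(T))$, which satisfies \eqref{F1} and equals $1$ at $1$. This function is bounded by $C$ at $t=1/2$, so (i) follows from Theorem \ref{main}.

For (ii), we apply both theorems to the solution $(1+t)^{-1/(m-1)}S$ and obtain $S^m\asymp\tau$. By (i), $t_k^{m/(m-1)}F(u(t_k))/\tau\to S^m/\tau$ uniformly. Hence $S/2\le t_k^{1/(m-1)}u(t_k)\le2S$ for some $k$. From then on, $u$ lies between two time translates of $t^{-1/(m-1)}S$, which proves the claim.
\end{proof}

\section{Examples of Operators}\label{sec7}

\begin{itemize}
\item \textbf{Restricted Fractional Laplacian.} Here $K=c_{N,s}|x-y|^{-n}$ and $V(x)=\int_{\RR^N\setminus\Omega}K\dd y$. Condition \eqref{L2} is the fractional Nash inequality in $\RR^N$, and \eqref{R1} holds with $\nu=1$. Thus $\Lambda=\Lambda(N,s)$ for \emph{every} bounded open set, and $\alpha=\alpha(N,s,m_0,m_1)$. The set may have cusps, infinitely many components, or irregular boundary points.

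\item \textbf{Rough kernels.} Let $K$ be symmetric and measurable on $\RR^N\times\RR^N$, satisfying \eqref{L1}, and define $V$ as above. Then \eqref{L2} holds and $V\le Cd^{-2s}$. The results apply in every set with interior corkscrews, in particular in Lipschitz domains. This class contains the stable operators with measurable angular density considered in \cite{HJX}. If $K$ satisfies \eqref{R1}, the set can again be arbitrary.

\item \textbf{Censored Fractional Laplacian.} Here $K=c_{N,s}|x-y|^{-n}$, $V=0$, $s\in(1/2,1)$, and $\Omega$ is a Lipschitz domain. The Hardy inequality $\int f^2d^{-2s}\le C\E(f,f)$ for $f\in C_c^\infty(\Omega)$, see \cite{Dy}, makes $\E$ comparable to the form of the first example. So \eqref{L1}, \eqref{L2} and \eqref{R1} hold, with $\Lambda$ depending on the Hardy constant.
\end{itemize}

\end{document}
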